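\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{Thmm}{Theorem}
\newtheorem{Propp}[Thmm]{Proposition}
\newtheorem{Corr}[Thmm]{Corollary}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem*{quest}{Question}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Orbits of solvable groups of isometries\\ of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a structure theorem for the orbits of solvable groups acting isometrically on Hilbert spaces. It implies that a polycyclic group cannot act with dense orbits in infinite dimension, which answers a question of Cornulier, Tessera and Valette. The same holds for connected Lie groups. We also determine which finitely generated metabelian groups have such an action, and we construct one, with almost fixed points, for a 2-generator elementary amenable group.

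\medskip
\noindent{\sl Mathematics Subject Classification:} Primary 22D10; Secondary 20F16, 43A35.

\noindent{\sl Key words and Phrases:} Affine actions, Hilbert spaces, dense orbits, solvable groups, polycyclic groups.
\end{abstract}

\section{Introduction}

A group of isometries of an infinite-dimensional Hilbert space can have unbounded orbits even though none of its elements drifts at a positive speed. This leads to the following problem: {\it in which directions can an orbit go to infinity?} A special case is the question of Navas, who asked which groups can act isometrically with dense orbits in infinite dimension.

For nilpotent groups, the problem was treated by Cornulier, Tessera and Valette \cite[Theorem 1]{CTV}. They showed that every orbit lies in a product $T\times U$, where $T$ is a subspace of invariant vectors, and $U\subset T^\bot$ is closed, convex and {\it locally bounded}, meaning that it meets each finite-dimensional subspace in a bounded set. They deduced that finitely generated nilpotent groups have no dense orbits in infinite dimension, observed that the metabelian group $\Z[\sqrt2]\wr\Z$ does have such orbits, and asked what happens for polycyclic groups \cite[Question 2]{CTV}.

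Later work on the nilpotent case includes the description of the irreducible affine actions of nilpotent groups and FC-groups by Bekka, Pillon and Valette \cite{BPV}, and the study of evanescent actions by Arano, Isono and Marrakchi \cite{AIM}. Monod and Py \cite[\S4.D]{MP} studied invariant convex sets for actions of general groups. For polycyclic groups, Shalom \cite{Sh}, building on work of Delorme \cite{De}, showed that reduced 1-cohomology comes from finite-dimensional representations. This gives no information on actions that almost have fixed points, and we know of no earlier answer to the polycyclic question.

We extend the structure theorem to all solvable groups, and further. Convexity has to be given up (see Proposition \ref{intro:env}), so we first put local boundedness in a form that suits arbitrary sets. Call a subset $U$ of a Hilbert space {\it thin} if
$$u/\|u\|\longrightarrow 0\ \text{ weakly},\qquad\text{as } \|u\|\to\infty,\ u\in U.$$
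Bounded neighbourhoods of thin sets are locally bounded, and a closed convex set is thin if and only if it is locally bounded (Lemma \ref{lem:cone}).

Throughout, an {\it action} is an action by affine isometries on a real Hilbert space, with continuous orbit maps; abstract groups are discrete. We write it as $\alpha(g)x=\pi(g)x+b(g)$. If $V$ is a closed $\pi(G)$-invariant subspace, with orthogonal projection $P_V$, the {\it projected action} on $V$ is $\alpha_V(g)x=\pi(g)x+P_Vb(g)$. The {\it drift} of $g$ is the vector $\tau(g)=\lim_n b(g^n)/n$. A subgroup $B$ of $G$ is {\it cocompact} if $G=BK$ for some compact subset $K$. Our main theorem is proved in \S\ref{sec:nonex}.

\begin{Thmm}\label{main}
Let $G$ be a topological group with a cocompact solvable subgroup. Let $\alpha$ be an action of $G$ on a Hilbert space $\HH$, and let $T$ be the closed linear span of the drifts $\tau(g)$, $g\in G$.
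\begin{itemize}
\item Every orbit is contained in $T\times U$, for some closed thin subset $U$ of $T^\bot$.
\item If $G$ is solvable, with derived series $G=G_0\supset\dots\supset G_d=\{1\}$, then $T$ is an orthogonal sum $T_0\oplus\dots\oplus T_{d-1}$ of closed $\pi(G)$-invariant subspaces, such that $\alpha_{T_i}(G_i)$ is a group of translations whose vectors span a dense subspace of $T_i$.
\end{itemize}
\end{Thmm}

No countability or separability is assumed. For FC-hypercentral groups, a class which contains the nilpotent ones, $U$ can in addition be taken convex; see Proposition \ref{prop:fc}, which includes \cite[Theorem 1]{CTV}.

A subset of $\HH$ is {\it coarsely dense} if it is at finite Hausdorff distance from $\HH$.

\begin{Corr}\textnormal{(see Corollary \ref{cor:findim})}\label{intro:cor}
The following groups have no action with dense, or even coarsely dense, orbits on an infinite-dimensional Hilbert space:
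\begin{itemize}
\item polycyclic groups, and more generally virtually solvable groups of finite Hirsch length;
\item connected Lie groups, and more generally almost connected locally compact groups.
\end{itemize}
\end{Corr}

Among connected Lie groups, the nilpotent and the semisimple ones were covered in \cite{CTV}.

The proofs in the nilpotent case rely on the centre. Ours rests on the following statement about abelian normal subgroups.

\begin{Propp}\textnormal{(see Proposition \ref{prop:key})}
Let a solvable group $G$ act on a Hilbert space, and let $A$ be an abelian normal subgroup. If $\pi(A)$ has no nonzero invariant vector, then the orbits of $G$ are thin.
\end{Propp}

To prove it, we view vectors as functions on the dual group of $A$. Then $A$ has a fixed point which is measurable, though perhaps not square-integrable. Taking the pointwise distance to this fixed point is a nonlinear operation which turns the given action into an action of $G/A$. The new action has no drift, and it still detects the directions at infinity of the old one. This allows an induction on the derived length.

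For finitely generated metabelian groups we answer Navas' question completely. Let $\Sigma(G)$ be the set of characters $\chi:G\to S^1$ such that $H^1(G,\chi)\ne0$.

\begin{Thmm}\textnormal{(see Theorem \ref{thm:metab})}
A finitely generated metabelian group $G$ has an action with dense orbits on an infinite-dimensional Hilbert space if and only if $\Sigma(G)$ is infinite.
\end{Thmm}

Two examples mark the limits of Theorem \ref{main}. As in \cite{CTV}, a set is {\it enveloping} if its closed convex hull is the whole space. The first example shows that $U$ cannot be required to be convex, and that Corollary \ref{intro:cor} cannot be obtained by looking at convex hulls.

\begin{Propp}\textnormal{(see Proposition \ref{prop:env})}\label{intro:env}
Some polycyclic group $\Z^2\rtimes\Z$ acts with enveloping orbits on an infinite-dimensional Hilbert space.
\end{Propp}

The second shows that ``solvable'' cannot be replaced by ``elementary amenable'', even in Hirsch length one. It also answers \cite[Question 1]{CTV}.

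\begin{Propp}\textnormal{(see Proposition \ref{prop:sym})}
Some 2-generator, (locally finite)-by-$\Z$ group has an action on an infinite-dimensional Hilbert space which has dense orbits and almost has fixed points.
\end{Propp}

\section{Existence results}

In the first two constructions, a group acts linearly on the space of all functions on $\Z$, and isometrically on $\ell^2(\Z)$. If $f$ is a function with $gf-f\in\ell^2(\Z)$ for all $g$ in a generating set, we get an action on the affine Hilbert space $f+\ell^2(\Z)$.

An action of a finitely generated group {\it almost has fixed points} if there are points that all elements of a given finite generating set move by arbitrarily little. A countable, infinitely generated group acting with dense orbits and almost fixed points was given in \cite[Proposition 2.3]{CTV}. As in that example, we obtain density from isometries which have fixed points.

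\begin{Prop}\label{prop:sym}
Let $G$ be the group of permutations of $\Z$ generated by the shift $t$ and the transposition $s=(0\ 1)$; it is the semidirect product of the group of finitely supported permutations by $\Z$. Put
$$f(k)=\log(1+|k|)\,\sin\big(\log(1+|k|)\big).$$
Then the action of $G$ on $E=f+\ell^2_\R(\Z)$ has dense orbits and almost has fixed points.
\end{Prop}

\begin{proof}
We have $f(k+1)-f(k)=O(\log|k|/|k|)$, so $tf-f\in\ell^2$, and $G$ does act on $E$. The operator $t-1$ has dense range in $\ell^2_\R(\Z)$, so $\inf_{y\in E}\|ty-y\|=0$. As $\|sy-y\|\le\sqrt2\,\|ty-y\|$, the action almost has fixed points.

Fix $y\in E$, $m\in\Z$ and $r\in\R$. When $k\to+\infty$, the sequence $y(k)$ is unbounded above and below, and its increments tend to $0$. So every real number is a cluster value of it. Given $N\ge1$, we can thus find distinct integers $k_0=m,k_1,\dots,k_N$ such that
$$|y(k_j)-y(m)-jr/N|\le 1/N\qquad(0\le j\le N).$$
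Let $g\in G$ be the cyclic permutation of these integers for which $(gy)(k_0)=y(k_N)$, and $(gy)(k_j)=y(k_{j-1})$ when $j\ge1$. Then
$$\|gy-(y+r\delta_m)\|^2\le\frac1{N^2}+N\,\frac{(|r|+2)^2}{N^2},$$
which tends to $0$ as $N\to\infty$. Hence every closed invariant subset of $E$ is stable under translation by all finitely supported functions, and is therefore empty or equal to $E$.
\end{proof}

If $K$ is a nonempty closed convex set, the set of vectors $v$ such that $x+\R_+v\subset K$ does not depend on $x\in K$. It is a closed convex cone, the {\it recession cone} of $K$. If $K$ is invariant under an action, its recession cone is invariant under the linear part.

\begin{Prop}\label{prop:env}
Let $G=\Z[\sqrt2]\rtimes\Z$, where the generator $t$ of $\Z$ acts by multiplication by the unit $\lambda=17+12\sqrt2$. Then $G$ has an action with enveloping orbits on an infinite-dimensional Hilbert space.
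\end{Prop}

\begin{proof}
The group $G$ is dense in $L=\R\rtimes_\lambda\Z$, which acts on complex functions on $\Z$ by
$$(a\cdot y)(k)=e^{ia\lambda^{-k}}y(k)\quad(a\in\R),\qquad (ty)(k)=y(k-1).$$
Let $f(k)=\max(k,0)^{1/4}$ and $f_n=t^{-n}f=f(\cdot+n)$. Then $tf-f\in\ell^2$, and the inequality $|e^{iu}-1|^2\le2|u|$ gives
$$\|a\cdot f_n-f_n\|^2\le2|a|\sum_{k>-n}\lambda^{-k}(k+n)^{1/2}=C_n|a|.$$
So $L$ acts continuously on $E=f+\ell^2_\CC(\Z)$, viewed as a real affine Hilbert space. The closed convex hull $K$ of $Gf$ therefore contains $Lf$. Let $m$ be a probability measure on $\R$ with $\int|a|^{1/2}dm(a)<\infty$, and put $\hat m(x)=\int e^{iax}dm(a)$. Then $K$ contains the barycentre $\int a\cdot f_n\,dm(a)$, which is the function
\begin{equation}\label{eq:bary}
k\longmapsto\hat m(\lambda^{-k})f_n(k).
\end{equation}

We choose $m$ by the method of P\'olya's criterion. Fix $n\ge1$. Put $r(s)=(s/(s+n))^{1/4}$ for $s\ge0$, so that $r(k)f_n(k)=f(k)$ for $k\ge0$, and put $d_k=r(k+1)-r(k)$. We have $d_1/d_0\ge(4/3)^{1/4}-1>1/14$. Since $r'(s)=\frac n4s^{-3/4}(s+n)^{-5/4}$, we have $r'(s+1)\ge r'(s)/4$ for $s\ge1$, so $d_{k+1}\ge d_k/4$ for $k\ge1$. As $\lambda>14$, the sequence $\lambda^kd_k$ is increasing.

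Let $\phi$ be the even continuous function on $\R$ which vanishes on $[1,\infty)$, satisfies $\phi(\lambda^{-k})=r(k)$ for $k\ge0$, and is affine on each interval $[\lambda^{-k-1},\lambda^{-k}]$. Thus $\phi(0)=1$. The slope on $[\lambda^{-k-1},\lambda^{-k}]$ is $-\lambda^kd_k/(1-\lambda^{-1})$, so $\phi$ is convex on $\R_+$. For $M\ge1$, let $\phi_M$ be the even function obtained by replacing $\phi$ on $[0,\lambda^{-M}]$ by its chord. Then $\phi\le\phi_M\le1$, and $\phi_M$ is convex on $\R_+$. So it is a convex combination of the functions $\max(1-\lambda^k|x|,0)$, $0\le k\le M$. These are the Fourier transforms of Fej\'er kernels. Hence $\phi_M$ is the Fourier transform of a probability density $p_M$ with $p_M(a)=O(a^{-2})$.

For $\theta\in\R$, take $dm(a)=(1+\cos(\lambda a-\theta))\,p_M(a)\,da$. Then
$$\hat m(x)=\phi_M(x)+\tfrac12e^{i\theta}\phi_M(x-\lambda)+\tfrac12e^{-i\theta}\phi_M(x+\lambda).$$
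In particular $\hat m(0)=1$, so $m$ is a probability measure. The function (\ref{eq:bary}) equals $\frac12e^{i\theta}(n-1)^{1/4}$ at $k=-1$. It equals $f(k)$ at every other $k\le M$, and lies between $f(k)$ and $f_n(k)$ for $k>M$. Since $f_n-f\in\ell^2$, letting $M\to\infty$ gives
$$f+\tfrac12e^{i\theta}(n-1)^{1/4}\delta_{-1}\in K.$$
As $n$ and $\theta$ are arbitrary, the recession cone of $K$ contains $\CC\delta_{-1}$. Being closed, convex and shift-invariant, it is all of $\ell^2_\CC(\Z)$. So $K=E$. The closed convex hull of any other orbit is at finite Hausdorff distance from $K$; it lies in no half-space, so it also equals $E$.
\end{proof}

The last construction applies to arbitrary finitely generated groups.

\begin{Prop}\label{prop:sigma}
Let $G$ be a finitely generated group such that $\Sigma(G)$ is infinite. Then $G$ has an action with dense orbits on $\ell^2_\CC(\N)$.
\end{Prop}

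\begin{proof}
Let $S$ be a finite generating set. For a character $\chi$, the space of cocycles $Z^1(G,\chi)$ is the subspace of $\CC^S$ defined by one linear equation for each relation of $G$, with coefficients that are Laurent polynomials in the $\chi(s)$, $s\in S$. Hence
$$\Sigma'=\{\chi:\ \dim_\CC Z^1(G,\chi)\ge2\}$$
is a real algebraic subset of $(S^1)^S$. For $\chi\ne1$ the coboundaries form a line, so $\Sigma'$ and $\Sigma(G)$ agree away from the trivial character. A real algebraic set has finitely many connected components \cite{Wh}. So some component of $\Sigma'$ has more than one point, and for some $t\in S$ the function $\chi\mapsto\chi(t)$ takes uncountably many values on $\Sigma'$.

For each such value $z\ne1$, choose $\chi_z\in\Sigma'$ with $\chi_z(t)=z$, and a nonzero cocycle $b_z\in Z^1(G,\chi_z)$ with $b_z(t)=0$. There is $s\in S$ such that $b_z(s)\ne0$ for uncountably many $z$. For these $z$, the commutator $c=tst^{-1}s^{-1}$ satisfies $b_z(c)=(z-1)b_z(s)\ne0$. Among them, choose inductively a multiplicatively independent sequence $(z_j)_{j\in\N}$; each step excludes only countably many values. Rescale the cocycles so that $|b_{z_j}|\le2^{-j}$ on $S$. Then $b=(b_{z_j})_j$ is a cocycle for the representation $\bigoplus_j\chi_{z_j}$ on $\ell^2_\CC(\N)$.

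Let $\Lambda$ be the closure of the group of vectors by which some element of $G$ acts as a translation. The element $t^kct^{-k}$ translates by $(z_j^k\,b_{z_j}(c))_j$. By Kronecker's theorem, $\Lambda$ contains $(\omega_jb_{z_j}(c))_j$ for every $\omega\in(S^1)^\N$. Taking differences, we see that $\Lambda$ contains a disc about $0$ in each coordinate line $\CC\delta_j$. Being a closed subgroup, it is the whole space.
\end{proof}

\section{Cocycles and abelian normal subgroups}

All groups in this section are discrete.

\begin{Def}
For a nonempty subset $Y$ of a Hilbert space, let $C(Y)$ be the set of weak limits of sequences $y_n/t_n$, where $y_n\in Y$ and $t_n\to+\infty$.
\end{Def}

Two sets at finite Hausdorff distance have the same $C(Y)$. So all the orbits of an action $\alpha$ give the same set, which we denote by $C(\alpha)$. For a projected action we have
\begin{equation}\label{eq:proj}
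P_V\,C(\alpha)\subset C(\alpha_V).
\end{equation}

\begin{Lem}\label{lem:cone}
A nonempty set $Y$ is thin if and only if $C(Y)=\{0\}$. In that case every bounded neighbourhood of $Y$ is locally bounded. If $Y$ is closed and convex, then $C(Y)$ is its recession cone, and $Y$ is thin if and only if it is locally bounded.
\end{Lem}

\begin{proof}
If $Y$ is not thin, weak sequential compactness of the unit ball gives $y_n\in Y$ with $\|y_n\|\to\infty$ such that $y_n/\|y_n\|$ has a nonzero weak limit. Conversely, suppose that $y_n/t_n\to v\ne0$ weakly. Then $\|y_n\|=O(t_n)$ by uniform boundedness, and $\langle y_n,v\rangle\sim t_n\|v\|^2$. So $\|y_n\|\to\infty$ and $y_n/\|y_n\|$ does not tend weakly to $0$. This proves the first assertion. The second follows, since a bounded neighbourhood of $Y$ has the same $C(Y)$, and a thin subset of a finite-dimensional space is bounded.

Let $Y$ be closed and convex. Its recession cone is clearly contained in $C(Y)$. If $y_n/t_n\to v$ weakly, $x\in Y$ and $r\ge0$, then $x+rv$ is the weak limit of $(1-r/t_n)x+(r/t_n)y_n$, so it lies in $Y$. Thus $C(Y)$ is the recession cone, which is $\{0\}$ if $Y$ is locally bounded.
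\end{proof}

Since $b(g^n)=\sum_{k=0}^{n-1}\pi(g)^kb(g)$, the mean ergodic theorem shows that the drift $\tau(g)$ exists as a norm limit, and is the projection of $b(g)$ on the $\pi(g)$-invariant vectors. It equals $\lim_n(\alpha(g)^nx-x)/n$ for every $x$. Consequently
\begin{equation}\label{eq:drift}
\tau(g)\in C(\alpha),\qquad\tau(g^{-1})=-\tau(g),\qquad\tau(hgh^{-1})=\pi(h)\tau(g).
\end{equation}
In particular the closed span $T$ of the drifts is $\pi(G)$-invariant. The drift of $g$ for $\alpha_V$ is $P_V\tau(g)$. We call an action {\it driftless} if all its drifts vanish. In a driftless action, an element acting by a translation acts trivially.

The next lemma is the main step. The use of spectral measures on the dual of an abelian normal subgroup goes back to Mackey, and is standard in the study of relative Property (T); see for instance \cite{CT,Io}. The measure $|f|^2\mu$ in the proof is, up to normalization, the L\'evy measure of the function $\|b(\cdot)\|^2$ on $A$, which is used for abelian groups in \cite[\S4.3]{BPV}.

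\begin{Lem}\label{lem:modulus}
Let $\alpha$ be an action of a countable group $G$ on a separable Hilbert space $\HH$. Let $A$ be an abelian normal subgroup such that $\HH^{\pi(A)}=\{0\}$. If $C(\alpha)\ne\{0\}$, then $G/A$ has a driftless action $\beta$ with $C(\beta)\ne\{0\}$.
\end{Lem}

\begin{proof}
The group $G$ acts on the compact metrizable group $\hat A$ by $(g\chi)(a)=\chi(g^{-1}ag)$. For $a\in A$, write $\hat a$ for the function $\chi\mapsto\chi(a)$.

By the spectral theorem, the complexification of $\HH$ is a countable sum $\bigoplus_jL^2(\hat A,\mu_j)$, where the $\mu_j$ are probability measures and $\pi(a)$ is multiplication by $\hat a$. Let $\mu$ be a convex combination, with positive coefficients, of all the measures $g_*\mu_j$. It is quasi-invariant under $G$, and $\mu(\{1\})=0$ because $\HH^{\pi(A)}=\{0\}$. Multiplying the $j$-th component by $(d\mu_j/d\mu)^{1/2}$, we embed $\HH$ isometrically in $L^2(\hat A,\mu;\ell^2_\CC)$, and $\pi(a)$ is still multiplication by $\hat a$. For a function $v:\hat A\to\ell^2_\CC$, let $|v|$ denote its pointwise norm. Relations between functions are meant to hold $\mu$-almost everywhere.

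Let $G$ act linearly on the space of all real measurable functions on $\hat A$ by
$$\kappa(g)h=\Big(\frac{dg_*\mu}{d\mu}\Big)^{1/2}\,h\circ g^{-1}.$$
This restricts to an orthogonal representation on $L^2_\R(\mu)$, and $\kappa$ is trivial on $A$.

\medskip
\noindent{\bf Claim 1.} For $v\in\HH$ and $g\in G$, we have $|\pi(g)v|=\kappa(g)|v|$.

Indeed, for every $a\in A$,
$$\int\hat a\,|\pi(g)v|^2d\mu=\langle\pi(g^{-1}ag)v,v\rangle=\int\hat a\ d\,g_*(|v|^2\mu)=\int\hat a\,(\kappa(g)|v|)^2d\mu,$$
and a finite measure on $\hat A$ is determined by its Fourier transform.

\medskip
\noindent{\bf Claim 2.} There is a measurable function $f:\hat A\to\ell^2_\CC$ such that $b(a)=(\hat a-1)f$ for every $a\in A$.

For $a,a'\in A$, the equality $b(aa')=b(a'a)$ reads $(\hat a-1)b(a')=(\widehat{a'}-1)b(a)$. So the functions $b(a)/(\hat a-1)$, defined on the sets $\{\hat a\ne1\}$, agree on overlaps. These countably many sets cover $\hat A\setminus\{1\}$, which has full measure. This defines $f$, and the same equality shows that $b(a)=(\hat a-1)f$ on each set $\{\widehat{a'}\ne1\}$.

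\medskip
\noindent{\bf Claim 3.} For every $g\in G$, we have $|b(g)+f|=\kappa(g)|f|$.

Let $a\in A$ and $a'=g^{-1}ag$. Expanding $b(ag)=b(ga')$ and using Claim 2, we get
$$(\hat a-1)(b(g)+f)=\pi(g)b(a').$$
Take pointwise norms. By Claims 1 and 2, and since $\widehat{a'}\circ g^{-1}=\hat a$,
$$|\hat a-1|\;|b(g)+f|=\kappa(g)\big(|\widehat{a'}-1|\,|f|\big)=|\hat a-1|\;\kappa(g)|f|.$$
This proves the claim on each set $\{\hat a\ne1\}$, hence almost everywhere.

\medskip
Now put $c(g)=\kappa(g)|f|-|f|$. By Claim 3 and the triangle inequality,
\begin{equation}\label{eq:ineq}
|c(g)|\le|b(g)|\qquad\text{and}\qquad c(g)\ge|b(g)|-2|f|.
\end{equation}
By the first inequality, $c$ takes its values in $L^2_\R(\mu)$. By its definition, it is a cocycle for $\kappa$ and vanishes on $A$. So $\beta(g)h=\kappa(g)h+c(g)$ defines an action of $G/A$ on $L^2_\R(\mu)$.

Suppose that $t_n\to+\infty$ and that $c(g_n)/t_n\to w$ weakly. Let $Y\subset\hat A$ be a Borel set on which $|f|$ is bounded. The second inequality of (\ref{eq:ineq}) gives
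\begin{equation}\label{eq:lower}
\int_Yw\,d\mu\ \ge\ \limsup_n\int_Y\frac{|b(g_n)|}{t_n}\,d\mu\ \ge\ 0.
\end{equation}
As $|f|$ is finite almost everywhere, it follows that $w\ge0$. Thus $C(\beta)$ consists of nonnegative functions. By (\ref{eq:drift}), it contains every drift of $\beta$ together with its opposite. So $\beta$ is driftless.

Finally, suppose that $b(g_n)/t_n\to v\ne0$ weakly. This sequence is bounded, and by (\ref{eq:ineq}) so is $c(g_n)/t_n$. Passing to a subsequence, we may assume that $c(g_n)/t_n$ has a weak limit $w\in C(\beta)$. The map $u\mapsto\int_Y|u|\,d\mu$ is a continuous seminorm on $\HH$, hence is weakly lower semicontinuous. So (\ref{eq:lower}) yields $\int_Yw\,d\mu\ge\int_Y|v|\,d\mu$ for every $Y$ as above. Therefore $w\ge|v|$, and $w\ne0$.
\end{proof}

\begin{Prop}\label{prop:key}
Let $\alpha$ be an action of a solvable group $G$ on a Hilbert space $\HH$.
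\begin{enumerate}
\item[(1)] If $\alpha$ is driftless, then $C(\alpha)=\{0\}$.
\item[(2)] For every abelian normal subgroup $A$ of $G$, we have $C(\alpha)\subset\HH^{\pi(A)}$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $(1)_d$ be statement (1) for all $G$ of derived length at most $d$. Let $(2)_d$ be statement (2) for all pairs $(G,A)$ such that $G/A$ has derived length at most $d$. As $(1)_0$ is trivial, it suffices to show that $(1)_d\Rightarrow(2)_d$, and that these two together imply $(1)_{d+1}$.

Assume $(1)_d$, and let $(G,A)$ be as in $(2)_d$. Let $v\in C(\alpha)$ be the weak limit of $b(g_n)/t_n$, and let $a\in A$. Let $H$ be the countable subgroup generated by $a$ and the $g_n$. The closed span $\HH_0$ of $b(H)$ is separable and $\pi(H)$-invariant, and it contains $v$. Let $V$ be the orthogonal complement in $\HH_0$ of the $\pi(A\cap H)$-invariant vectors; it is $\pi(H)$-invariant. If $P_Vv\ne0$, then by (\ref{eq:proj}), Lemma \ref{lem:modulus} applies to the projected action of $H$ on $V$. It produces an action of $H/(A\cap H)$ which contradicts $(1)_d$. So $P_Vv=0$, and $\pi(a)v=v$. This proves $(2)_d$.

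Now let $G$ have derived length $d+1$, and let $\alpha$ be driftless. Let $A$ be the last nontrivial term of the derived series, and let $V=\HH^{\pi(A)}$. By $(2)_d$ and (\ref{eq:proj}), we have $C(\alpha)\subset C(\alpha_V)$. In the driftless action $\alpha_V$, the group $A$ acts by translations, hence trivially. So $C(\alpha_V)=\{0\}$ by $(1)_d$.
\end{proof}

\section{Non-existence results}\label{sec:nonex}

\begin{Thm}\label{thm:structure}
Let $G=G_0\supset G_1\supset\dots\supset G_d=\{1\}$ be normal subgroups of a group $G$, with each $G_i/G_{i+1}$ abelian. For every action $\alpha$ of $G$ on a Hilbert space $\HH$, there is an orthogonal decomposition into closed $\pi(G)$-invariant subspaces
$$\HH=T_0\oplus\dots\oplus T_{d-1}\oplus W$$
with the following properties.
\begin{enumerate}
\item[(1)] In the projected action on $T_i$, the group $G_i$ acts by translations, through a homomorphism $u_i:G_i/G_{i+1}\to T_i$ whose image spans a dense subspace.
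\item[(2)] $C(\alpha_W)=\{0\}$.
\item[(3)] $T_0\oplus\dots\oplus T_{d-1}$ is the closed span $T$ of the drifts, and it contains $C(\alpha)$.
\end{enumerate}
\end{Thm}

\begin{proof}
We obtain (1) and (2) by induction on $d$. For $d=0$, take $W=\HH$. For $d\ge1$, let $A=G_{d-1}$ and $V=\HH^{\pi(A)}$. By Proposition \ref{prop:key}(2), $C(\alpha_{V^\bot})=\{0\}$. On $V$, the group $A$ acts by the translations $u_{d-1}(a)=P_Vb(a)$. Let $T_{d-1}$ be the closed span of these vectors; it is $\pi(G)$-invariant because $A$ is normal. The projected action on $V\ominus T_{d-1}$ factors through $G/A$, so the induction hypothesis decomposes this space as $T_0\oplus\dots\oplus T_{d-2}\oplus W'$. Put $W=W'\oplus V^\bot$. Then (1) holds, and (2) follows from (\ref{eq:proj}).

By (2) and (\ref{eq:proj}), $C(\alpha)\subset\bigoplus T_i$, and so $T\subset\bigoplus T_i$. If $g\in G_i$, the component of $\tau(g)$ in $T_j$ is zero for $j<i$, and is $u_i(g)$ for $j=i$. A descending induction on $i$ now shows that $T_i\subset T$ for all $i$.
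\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The second assertion is part of Theorem \ref{thm:structure}. For the first, write $G=BK$ with $B$ a solvable subgroup and $K$ compact. For $h\in B$ and $k\in K$, the quantity $\|b(hk)-b(h)\|=\|b(k)\|$ is bounded. Hence $C(\alpha)=C(\alpha|_B)$, and the same holds for every projected action.

Let $T_B\subset T$ be the closed span of $\tau(B)$. Theorem \ref{thm:structure}, applied to $B$, gives $\tau(G)\subset C(\alpha)=C(\alpha|_B)\subset T_B$. So
\begin{equation}\label{eq:TB}
T=T_B.
\end{equation}
The same theorem now gives $C(\alpha_{T^\bot})=C(\alpha_{T^\bot}|_B)=\{0\}$. Given an orbit, let $U$ be the closure of its projection to $T^\bot$. Then $U$ is thin by Lemma \ref{lem:cone}.
\end{proof}

\begin{Rem}
1) The subspace $T$ cannot be made smaller. If an orbit lies in $T'\times U'$, where $T'$ is a closed subspace and $U'\subset T'^\bot$ is thin, then each drift projects into $C(U')=\{0\}$, so $T\subset T'$.

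2) Since $\|\tau(g)\|\le\|\alpha(g)x-x\|$ for all $x$, an action that almost has fixed points is driftless. For the groups of Theorem \ref{main}, its orbits are therefore thin. In Proposition \ref{prop:sym} they are dense, so the theorem fails for that group.

3) By Proposition \ref{prop:key}(2), the orbits in Proposition \ref{prop:env} are thin as well as enveloping.
\end{Rem}

The {\it Hirsch length} of a solvable group $G$ is $h(G)=\sum_i\dim_\Q(G_i/G_{i+1})\otimes\Q$, where $(G_i)$ is the derived series. That of a virtually solvable group is the Hirsch length of any solvable subgroup of finite index. It is finite for polycyclic groups.

\begin{Cor}\label{cor:findim}
Let $G$ be either a virtually solvable group of finite Hirsch length, or an almost connected locally compact group. For every action of $G$ on a Hilbert space $\HH$, the space $T$ is finite-dimensional, and the orbits of $\alpha_{T^\bot}$ are thin. In the first case, $\dim T\le h(G)$. If the orbits of $\alpha$ are coarsely dense, then $\HH=T$.
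\end{Cor}

\begin{proof}
Suppose that $G$ has a cocompact solvable subgroup $B$, with a series $(B_i)$ as in Theorem \ref{thm:structure}. The linear map $v\mapsto\langle u_i(\cdot),v\rangle$ embeds $T_i$ in the space $\Hom(B_i/B_{i+1},\R)$ of continuous homomorphisms. By (\ref{eq:TB}),
\begin{equation}\label{eq:dim}
\dim T\le\sum_i\dim\Hom(B_i/B_{i+1},\R).
\end{equation}
If $G$ is virtually solvable, we take $B$ of finite index and get $\dim T\le h(G)$.

Let $G$ be almost connected. It has a compact normal subgroup $N$ such that $G/N$ is a Lie group with finitely many components \cite[\S4.6]{MZ}. Choose a point fixed by $N$ as the origin. Then $b(G)\subset\HH^{\pi(N)}$, and the action on this subspace factors through $G/N$. So we may assume that $G$ is a Lie group with finitely many components. Let $S$ be the quotient of the identity component $G^0$ by its solvable radical. The centre $Z$ of $S$ is discrete and finitely generated. By the Iwasawa decomposition, $S/Z$ has a closed, connected, cocompact solvable subgroup. Its preimage $B$ in $G^0$ is solvable and cocompact in $G$, and $B/B^0$ is a quotient of $Z$. Take the series formed by $B$ and the closures of the derived subgroups of $B^0$, starting with $B^0$. Its first quotient is a finitely generated abelian group, and the others are connected abelian Lie groups. So the right-hand side of (\ref{eq:dim}) is finite.

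In both cases the orbits of $\alpha_{T^\bot}$ are thin by Theorem \ref{main}, so that $C(\alpha)\subset T$. If the orbits of $\alpha$ are coarsely dense, then $C(\alpha)=\HH$.
\end{proof}

The bound $h(G)$ is attained by $\Z^n$ acting on $\R^n$. Theorem \ref{main} also applies when the Hirsch length is infinite, as the next result illustrates.

\begin{Thm}\label{thm:metab}
For a finitely generated metabelian group $G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ acts with dense orbits on some infinite-dimensional Hilbert space;
\item[(ii)] $G$ acts with coarsely dense orbits on some infinite-dimensional Hilbert space;
\item[(iii)] $\Sigma(G)$ is infinite.
\end{enumerate}
\end{Thm}

\begin{proof}
Proposition \ref{prop:sigma} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. Suppose that $\Sigma(G)$ is finite, and let $G$ act on $\HH$ with coarsely dense orbits. Let $S$ be a finite generating set, $G'$ the derived subgroup, and $Q=G/G'$. By Theorem \ref{thm:structure}, $\HH=T_0\oplus T_1$ with $\dim T_0\le|S|$. We must show that $T_1$ is finite-dimensional.

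Let $b_1=P_{T_1}b$. The space $T_1$ is the closed span of $b_1(G')$, so it is separable, and the representation on it factors through $Q$. As in the proof of Lemma \ref{lem:modulus}, embed $T_1$ in a space $L^2(\hat Q,\mu;\ell^2_\CC)$, so that $g$ acts by multiplication by $\chi\mapsto\chi(g)$. For almost every $\chi$, each coordinate of the map $g\mapsto b_1(g)(\chi)$ lies in $Z^1(G,\chi)$. If $\chi\notin\Sigma(G)$, these coordinates are coboundaries, so they vanish on $G'$. Hence every element of $T_1$ vanishes almost everywhere outside the finite set $\Sigma(G)$. At an atom $\chi$ of $\mu$, the cocycle relation shows that all the vectors $b_1(g)(\chi)$ lie in the complex span of the $b_1(s)(\chi)$, $s\in S$. So $\dim T_1\le2\,|S|\,|\Sigma(G)|$.
\end{proof}

\begin{Ex}
Let $G=\Z\wr\Z=\Z[x^{\pm1}]\rtimes\Z$. For $z\in S^1$, the map $(p,n)\mapsto p(z)$ is a cocycle for the character $(p,n)\mapsto z^n$, and is not a coboundary. So $\Z\wr\Z$ acts with dense orbits in infinite dimension.

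Now let $G=M\rtimes\Z^2$ be Baumslag's group, where $M=\Z[x^{\pm1},(1+x)^{-1}]$ and the generators of $\Z^2$ act by multiplication by $x$ and $1+x$. Here $G'=M$, so a character is a pair $\chi=(z,w)\in(S^1)^2$. If $\chi\ne1$, then $H^1(\Z^2,\chi)=0$, so a cocycle which is not a coboundary restricts to a nonzero equivariant homomorphism $M\to\CC$. This forces $w=1+z$, so $z=e^{\pm2i\pi/3}$. Thus $\Sigma(G)$ is finite, and $G$ has no action with dense orbits in infinite dimension, although it contains $\Z\wr\Z$.
\end{Ex}

We end with a class of groups for which convexity can be kept. A group is {\it FC-hypercentral} if each of its nontrivial quotients has a finite conjugacy class other than $\{1\}$. The next statement contains \cite[Theorem 1]{CTV}. Its proof is a convex analogue of the result of \cite[\S4.2]{BPV} that, in an irreducible action, elements with finite conjugacy class are translations.

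\begin{Prop}\label{prop:fc}
Let $\alpha$ be an action of an FC-hypercentral group $G$, and let $T$ be the closed span of the drifts. Then every orbit is contained in $T\times U$, for some closed, convex, locally bounded subset $U$ of $T^\bot$. If $G$ is nilpotent, then $T\subset\HH^{\pi(G)}$.
\end{Prop}

\begin{proof}
Let $W$ be a closed $\pi(G)$-invariant subspace. Let $U$ be the closed convex hull of an orbit of $\alpha_W$, let $R$ be its recession cone, and let $V$ be the closed span of $R$. Suppose that $R\ne\{0\}$. The set $P_VU$ is unbounded and lies in the closed convex hull of an orbit of $\Gamma=\alpha_V(G)$, so $\Gamma$ is a nontrivial quotient of $G$. Let $z\in\Gamma\setminus\{1\}$ have a finite conjugacy class. Since $\|zgx-gx\|=\|g^{-1}zgx-x\|$, the continuous convex function $x\mapsto\|zx-x\|$ is bounded on each $\Gamma$-orbit, hence on $P_VU$. So the linear part of $z$ fixes $R$ pointwise, and $z$ is a nontrivial translation of $V$.

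For $W=T^\bot$ this is impossible, as $\alpha_V$ is driftless. So $R=\{0\}$, and $U$ is locally bounded by Lemma \ref{lem:cone}.

If $G$ is nilpotent, take $W=(\HH^{\pi(G)})^\bot$ and choose $z$ central in $\Gamma$. Its translation vector is then a nonzero invariant vector in $W$, which is again impossible. So $C(\alpha_W)\subset R=\{0\}$, and all drifts lie in $\HH^{\pi(G)}$.
\end{proof}

Propositions \ref{prop:env} and \ref{prop:fc} leave the following open.

\begin{quest}
Does every finitely generated solvable group that is not virtually nilpotent act with enveloping orbits on some infinite-dimensional Hilbert space?
\end{quest}

\end{document}
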